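\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\hw}{\widehat w}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Type Governs the Cost of Interpolating Noise:\\ Sharp Exponents for Minimum Norm Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimum-norm interpolator (MNI) of $n$ noisy samples with isotropic Gaussian covariates in $\R^d$, for a general norm placed in a suitable position. We prove that every norm of Rademacher type $p>1$ has a position in which the error caused by the noise is $O((n/d)^{p-1})$. This exponent is optimal, and a polynomial rate is available for all subspaces of a Banach space exactly when the space is $K$-convex. For norms that are $2$-uniformly convex with constant $t$, we show that the optimal exponent is $\min\{1,2t/(1-t)\}$. Kur and Bizeul asked whether such a norm always has a position with the rate $n/d$ of the $\ell_p$ norms. The answer is yes for $t>1/3$ and no for $t<1/3$. Our lower bounds hold in every position and are attained by almost isometric copies of $\ell_p$. The proofs rest on a position adapted to cotype, a pointwise bound on the spectrum of the Hessian of the dual norm, and a Gaussian correlation inequality for Moreau envelopes.
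\end{abstract}

\section{Introduction}

An estimator that fits noisy labels exactly can still predict well if the number of parameters $d$ is much larger than the number of samples $n$. The basic model of this phenomenon is the minimum-norm interpolator in linear regression. For an inner-product norm, its risk is described by the spectrum of the covariance \cite{BLLT}. For other norms, rates have been obtained one family at a time. Under isotropic Gaussian covariates, the noise costs order $1/\log(d/n)$ for $\ell_1$ \cite{WDY}, and order $n/d$ for $\ell_p$ with fixed $1<p\le2$ \cite{DRSY}. No interpolator pays less than $n/d$.

General norms were first treated by Koehler, Zhou, Sutherland and Srebro \cite{KZSS}. Their bound involves an effective rank, defined through the gradient of the dual norm, which has to be estimated separately for each norm. Kur and Bizeul \cite{KB} proposed to derive such estimates from the local theory of Banach spaces. They bounded the structural error of the MNI for $2$-uniformly convex norms, and its noise error for $\ell_p$ under sub-Gaussian covariates. They left open whether every $2$-uniformly convex norm has a position with noise error $C^{1/t}n/d$, and whether their $\ell_p$ theorem extends to unconditional or symmetric norms.

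Later work has taken other directions. Kur and Pathak \cite{KP} analyze the shrinkage of the signal in isotropic position and refine the $\ell_1$ rate. Barzilai and Shamir \cite{BS} allow sub-Gaussian covariates and general norms, under hypotheses that make the dual problem nearly Euclidean. Adamczak, Lecu\'e, Shang and Strzelecka \cite{ALSS} treat $\ell_p$ norms for a wide range of designs. To our knowledge, no rate for the noise error has been derived from type or uniform convexity alone. We address two questions:
\begin{enumerate}
\item Which property of a normed space makes the cost of noise polynomially small, and with which exponent?
\item Does uniform convexity force the rate $n/d$?
\end{enumerate}
The answer to the first is Rademacher type. The answer to the second depends on the convexity constant, with a transition at $t=1/3$.

\paragraph{Organization:} The rest of this section sets up the problem and summarizes the results. Section~\ref{S:pre} collects tools, and Section~\ref{S:main} states the theorems. Sections~\ref{S:disc}--\ref{S:ideas} contain a discussion, open problems and an outline of the arguments. The proofs are in Section~\ref{S:proofs}.

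\paragraph{Notation:} We write $|\cdot|$ for the Euclidean norm and $B_2$ for its unit ball. The vectors $G\in\R^d$ and $g\in\R^n$ are independent and standard Gaussian. The exponents $p$ and $q$ are conjugate. Positive constants $C,c$ may change between occurrences, and we indicate what they depend on.

\subsection{Minimum-Norm Interpolator}

Let $\|\cdot\|$ be a norm on $\R^d$ with unit ball $K$ and dual norm $h=h_K$. Put
\[
W=\E h(G),\qquad R(K)=\max_{x\in K}|x|\le\sqrt{\pi/2}\,W .
\]
We observe $y=Xw_*+\xi$, where $X$ is an $n\times d$ standard Gaussian matrix and $\xi\sim N(0,I_n)$ is independent of $X$. The MNI is any measurable choice of
\[
\hw\in\operatorname*{argmin}\{\|w\|:Xw=y\},
\]
and its risk is $\E|\hw-w_*|^2$. Our main object is the \textbf{noise error}
\[
\cN_n(K):=\E|\hw|^2\quad\text{when }w_*=0 .
\]
For $w_*=0$ the MNI is almost surely unique and odd in $\xi$. Hence $\cN_n(K)$ is the expected conditional variance, called $T_2$ in \cite{KB}. Comparison with the Euclidean MNI gives $\cN_n(K)\ge n/(d-n-1)$. We measure a nonzero signal by
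\[
\alpha:=\|w_*\|\,W/\sqrt n,
\]
which is comparable to $\|w_*\|$ times the Gaussian complexity of $K$.

\subsection{Type, Cotype and Uniform Convexity}

Let $\eps_i$ be independent random signs. A norm has \emph{type} $p\in[1,2]$, respectively \emph{cotype} $q\in[2,\infty)$, with constant $\Gamma$ if for all finite families $(x_i)$
\[
\Big(\E\big\|\textstyle\sum\eps_ix_i\big\|^2\Big)^{1/2}\le\Gamma\Big(\sum\|x_i\|^p\Big)^{1/p},\quad\text{respectively}\quad
\Big(\sum\|x_i\|^q\Big)^{1/q}\le\Gamma\Big(\E\big\|\sum\eps_ix_i\big\|^2\Big)^{1/2}.
\]
Type $p$ of a norm implies cotype $q$ of its dual, with the same constant. As in \cite{KB}, a norm is $UC(2)$ with constant $t\in(0,1]$, respectively $US(\theta)$ with constant $s$, if for all $x,v$
\[
\|x\|^2+t\|v\|^2\le\tfrac12\textstyle\sum_\pm\|x\pm v\|^2,\quad\text{respectively}\quad
\tfrac12\sum_\pm\|x\pm v\|^\theta\le\|x\|^\theta+s\|v\|^\theta .
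\]
Every norm is $US(1)$ with $s=1$. A norm is $UC(2)$ with constant $t$ if and only if its dual is $US(2)$ with constant $1/t$. For $1<p\le2$, the $\ell_p$ and Schatten-$p$ norms are $UC(2)$ with $t=p-1$. See \cite{BCL} for both facts.

\subsection{Positions}

A \emph{position} of $K$ is a body $TK$ with $T$ invertible. Changing the position is equivalent to changing the covariance of the design. The MNI does not depend on the scale of $K$. We use the following position.

\begin{definition}
The body $K$ is \textbf{$(q,\Lambda)$-regular} if every orthogonal projection $P$ of rank $k$ satisfies
\[
\big(\E h(PG)^2\big)^{1/2}\le\Lambda\,(k/d)^{1/q}\,W .
\]
\end{definition}

Taking $k=1$ shows that such a body has $R(K)\le\Lambda d^{-1/q}W$.

\subsection{Overview of Contributions}

The table gives the exponent of $n/d$ in the noise error, for the worst norm of each class in its best position.
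\begin{center}
\begin{tabular}{lcl}
\hline
Class of norms & Exponent & Bounds\\ \hline
type $p\in(1,2]$ & $p-1$ & Theorems \ref{T:type} and \ref{T:lower}\\
$UC(2)$ with $t\le1/3$ & $2t/(1-t)$ & Theorems \ref{T:UC} and \ref{T:lower}\\
$UC(2)$ with $t>1/3$ & $1$ & Theorem \ref{T:UC}\\ \hline
\end{tabular}
\end{center}
\begin{itemize}
\item The upper bounds hold in one position for all $n\le d/C$. They come with bounds on the full risk for arbitrary $w_*$.
\item Symmetric and unitarily invariant norms need no change of position (Proposition~\ref{P:pos}).
\item The lower bounds hold in every position, even one chosen with knowledge of $n$.
\item The type index of a Banach space is determined by the risk of the MNI (Corollary~\ref{C:index}).
\end{itemize}

\section{Additional Preliminaries}\label{S:pre}

\subsection{Moreau envelopes}

For a convex function $f$ and $\mu>0$, let $M_\mu f(y)=\min_z\{f(z)+|y-z|^2/2\mu\}$. If $h$ is the support function of a symmetric compact convex set $K$, then
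\[
M_\mu h(y)=\max_{x\in K}\big\{\ip yx-\tfrac\mu2|x|^2\big\}.
\]
The maximizer $x_\mu(y)=\nabla M_\mu h(y)$ is the Euclidean projection of $y/\mu$ onto $K$. Thus $0\preceq\nabla^2M_\mu h\preceq I/\mu$ almost everywhere. The minimizer in the first formula is $z=y-\mu x_\mu(y)$. The function $\Phi(\mu):=\E M_\mu h(G)$ is convex and nonincreasing, and
\begin{equation}\label{E:Phi}
\Phi(0+)=W,\qquad\Phi'(\mu)=-\tfrac12\E|x_\mu(G)|^2,\qquad\Phi(2\mu)\ge\tfrac12\Phi(\mu).
\end{equation}
The last inequality follows by testing with $x_\mu/2$. We also write $\omega(r)=h_{K\cap rB_2}(G)$. This is concave and nondecreasing in $r$, and $r$-Lipschitz in $G$.

\subsection{Gordon's inequalities}

\begin{fact}[{\cite{Gor}, \cite[Thm.~3]{TOH}}]\label{F:gor}
For compact $S\subset\R^d$ and $U\subset\R^n$, continuous $\varphi$, and $a\in\R$,
\[
\Pr\Big(\min_{w\in S}\max_{u\in U}\{\ip u{Xw}+\varphi(w,u)\}\le a\Big)\le2\Pr\Big(\min_{w\in S}\max_{u\in U}\{|w|\ip gu+|u|\ip Gw+\varphi(w,u)\}\le a\Big).
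\]
\end{fact}

Fix $\xi$ and take $\varphi=-\ip u\xi$ and $a=0$. With $U$ the unit ball, we obtain for compact $S$
\begin{equation}\label{E:Ga}
\Pr(\xi\in XS)\le2\Pr\big(\exists w\in S:\ \ip Gw\ge\big||w|g-\xi\big|\big).
\end{equation}
If $S$ is also convex, then $\xi\notin XS$ means that $\min_{|u|=1}\max_{w\in S}\ip u{Xw-\xi}<0$. Applying Fact~\ref{F:gor} to $X^\top$ gives
\begin{equation}\label{E:Gb}
\Pr(\xi\notin XS)\le2\Pr\big(\forall w\in S:\ \ip Gw\le\big||w|g-\xi\big|\big).
\end{equation}

Let $\Theta$ be the smallest number such that
\begin{equation}\label{E:Theta}
\sqrt n\,|v|\le\Theta\,\big(|Xv|+W\|v\|\big)\qquad\text{for all }v\in\R^d .
\end{equation}
Gordon's escape theorem \cite{Gor} states that, for closed $S$ in the unit sphere, $\min_{v\in S}|Xv|\ge\E|g|-\E h_S(G)-u$ with probability at least $1-e^{-u^2/2}$. Take $S=\{|v|=1,\ 4W\|v\|\le\sqrt n\}$ and $u=\sqrt n/4$. This gives $\Pr(\Theta>5)\le e^{-n/32}$. Since always $\Theta\le2\sqrt n$, each moment of $\Theta$ is bounded by an absolute constant.

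\subsection{The Maurey--Pisier theorem}

\begin{fact}[\cite{MP}]\label{F:MP}
Let $\cX$ be an infinite-dimensional Banach space. Let $p(\cX)$ be the supremum of its types and $q(\cX)\in[2,\infty]$ the infimum of its cotypes. For $r\in\{p(\cX),q(\cX)\}$, all $d$ and all $\eps>0$, the space $\cX$ has a subspace that is $(1+\eps)$-isomorphic to $\ell_r^d$.
\end{fact}

\section{Main Results}\label{S:main}

Our first theorem assumes no curvature and is stable under renorming.

\begin{theorem}[Type]\label{T:type}
Let $1<p\le2$, and let the norm have type $p$ with constant $\Gamma$. There are $C=C(p,\Gamma)$ and a position in which, for all $n\le d/C$ and all $w_*$,
\[
\cN_n\le C\Big(\frac nd\Big)^{p-1},\qquad
\E|\hw-w_*|^2\le C\left[\Big(\frac nd\Big)^{p-1}+\frac1n+\alpha+\alpha^2\right].
\]
\end{theorem}

For uniformly convex norms, define $\gamma(t)=\min\{1,2t/(1-t)\}$, with $\gamma(1)=1$.

\begin{theorem}[Uniform convexity]\label{T:UC}
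Let the norm be $UC(2)$ with constant $t$, and let $\eps>0$. If $t>1/3$, then $\eps=0$ is also allowed. There are $C=C(t,\eps)$ and a position in which, for all $n\le d/C$,
\[
\cN_n\le C\,(n/d)^{\gamma(t)-\eps}.
\]
If the norm is also $US(\theta)$ with constant $s$, where $1\le\theta\le2$, then in this position every $w_*$ satisfies
\[
\E|\hw-w_*|^2\le C\big[(n/d)^{\gamma(t)-\eps}+s(\alpha^\theta+\alpha^2)\big].
\]
\end{theorem}

Neither exponent can be improved.

\begin{theorem}[Lower bounds in every position]\label{T:lower}
Let $\eps\in(0,1]$ and $\beta>1$. In each case below there are $C,c>0$, depending only on $\eps$, $\beta$ and $p$ or $t$, such that the statement holds whenever $Cn\le d\le n^\beta$.
\begin{enumerate}
\item[(i)] Let $1<p<2$ and $\beta<q$. There is an unconditional norm on $\R^d$ with $\|w\|\le\|w\|_p\le(1+\eps)\|w\|$ such that
\[
\inf_T\cN_n(TK)\ge c\,\frac{(n/d)^{p-1}}{\log(d/n)} .
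\]
\item[(ii)] Let $t<1/3$ and $\beta<(1+t)/2t$. There is an unconditional norm on $\R^d$ that is $UC(2)$ with constant $t$ and satisfies
\[
\inf_T\cN_n(TK)\ge c\,(n/d)^{\gamma(t)+\eps}.
\]
\end{enumerate}
\end{theorem}

Theorems~\ref{T:UC} and \ref{T:lower}(ii) answer the second open problem of \cite[Section~5]{KB} for every $t\ne1/3$. When $t<1/3$, the rate $n/d$ fails by a power of $d/n$, already for $d=n^2$.

Both upper bounds are proved for all regular bodies. The position is supplied by the next result.

\begin{proposition}\label{P:pos}
If $h$ has cotype $q$ with constant $\Gamma$, there is a positive definite $T$ such that $TK$ is $(q,3\Gamma)$-regular. Moreover, $T$ can be chosen to commute with every orthogonal map that preserves $K$.
\end{proposition}

For an unconditional norm, $T$ is therefore diagonal. For a $1$-symmetric norm or a unitarily invariant matrix norm, $T$ is scalar, and Theorems~\ref{T:type} and \ref{T:UC} apply to the norm as given. This addresses the third open problem of \cite{KB} under Gaussian covariates. For example, the Schatten-$p$ MNI has noise error of order $n/d$ when $4/3<p\le2$.

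For an infinite-dimensional Banach space $\cX$, call $\gamma>0$ \emph{admissible} if the following holds for some $C$. Every $d$-dimensional space that is $2$-isomorphic to a subspace of $\cX$ has, for each $n\le d/C$, a position with $\cN_n\le C(n/d)^\gamma$.

\begin{corollary}\label{C:index}
The supremum of the admissible exponents is $p(\cX)-1$, with $\sup\emptyset=0$. If $p(\cX)=1$, no polynomial rate holds even for the subspaces of $\cX$ themselves.
\end{corollary}

By Pisier's theorem \cite{Pis}, $p(\cX)>1$ if and only if $\cX$ is $K$-convex. So $K$-convexity is exactly the condition for a polynomial rate.

The upper bounds on $\cN_n$ extend to other designs once the position is rotated.

\begin{corollary}\label{C:design}
Let $d\ge n+2$, let $Z$ be a fixed $n\times d$ matrix of rank $n$, and let $U$ be a uniformly random orthogonal matrix. The MNI for the body $UK$ and the constraint $Zw=\xi$ satisfies
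\[
\E_{U,\xi}|\hw|^2=\frac{d-n-1}{n}\,\tr\big((ZZ^\top)^{-1}\big)\,\cN_n(K).
\]
\end{corollary}

Suppose that $Z$ has i.i.d.\ centered sub-Gaussian entries of variance one and that $d\ge2n$. Then $ZZ^\top\succeq cdI$ with probability at least $1-2e^{-cd}$ \cite{RV}, and on that event the factor in front of $\cN_n(K)$ is bounded.

\subsubsection*{Remarks}

\begin{remark}
We define the noise error at $w_*=0$, the case to which \cite{KB} also reduce their $\ell_p$ theorem. For $w_*\ne0$ we bound the entire risk, not the conditional variance separately. The term $s\alpha^\theta$ corresponds to the basic inequality \cite[Thm.~1]{KB}.
\end{remark}

\begin{remark}
The constant in Theorem~\ref{T:UC} is not explicit, because it comes from Fact~\ref{F:MP}. It can be taken uniform over $t\ge t_0$, for any $t_0>1/3$.
\end{remark}

\section{Discussion}\label{sec:disc}\label{S:disc}

\subsection{The threshold $t=1/3$}

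In a regular position, the $k$-th eigenvalue of the Hessian of $h^2$ is at most of order $(W^2/d)(d/k)^{1-2/q}$, where $q$ is any exponent above $1+1/t$. The noise error is controlled by the sum of the squares of these eigenvalues. For $q<4$ the sum is dominated by $k$ of order $d$, and the rate is the Euclidean one. For $q>4$ it is dominated by the largest eigenvalues. The value $q=4$ corresponds to $t=1/3$.

\subsection{The rate of $\ell_p$ is not stable}

Type is an isomorphic invariant, but the rate $n/d$ of $\ell_p$ is not. Theorem~\ref{T:lower}(i) destroys it by a $(1+\eps)$-renorming, and no linear map restores it. The norm in part (ii) is also a small perturbation of an $\ell_p$ norm. In both cases the perturbation adds a sparse component to the MNI. This component is negligible in $\ell_p$ but dominates the Euclidean norm. In particular, $\ell_{1+t}$ is far from the worst norm with convexity constant $t<1/3$.

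\subsection{Earlier ideas used in the proofs}

Proposition~\ref{P:pos} combines a determinant optimization in the style of Lewis \cite{Lew} with the renorming that gives a lattice a lower $q$-estimate with constant one \cite[Section~1.f]{LT}. Positions of $2$-convex bodies were studied by Klartag and Milman \cite{KM}. The use of Gordon's theorem for interpolators follows \cite{KZSS,WDY}. Rotating the noise to a fixed direction appears in \cite{KB,KP}.

The lower bound uses the relation between degrees of freedom and face dimension \cite{MW}. It also uses the principle that a sparse interpolator must have a large risk \cite{CL}. Lemma~\ref{L:corr} is an analogue of Royen's correlation inequality \cite{Roy}, with infimal convolution in place of integration. Its infinitesimal form is close to Hu's inequality for convex functions \cite{Hu}. We do not know a reference for the lemma itself.

\section{Open Problems}

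\begin{itemize}
\item Can the $\eps$ in Theorem~\ref{T:UC} be replaced by a logarithmic factor? What happens at $t=1/3$?
\item Do the upper bounds hold for i.i.d.\ sub-Gaussian entries in every regular position, without the rotation of Corollary~\ref{C:design}?
\item The first problem of \cite{KB}, on a quantitative Anderson inequality under cotype $2$, is not addressed here.
\end{itemize}

\section{Proof Ideas}\label{S:ideas}

\paragraph{Upper bounds.} After a rotation, the MNI of pure noise is a multiple of the gradient of the support function of a random section of $K$. By the Poincar\'e inequality, its length is controlled by a Hessian. Uniform convexity bounds this Hessian by $h^2/t$ as a quadratic form. Regularity then bounds the sum of its top $k$ eigenvalues, for every $k$ and at every point. The small diameter of the section cuts off the largest eigenvalues.

Without uniform convexity, we use the Hessian of the Moreau envelope after heat flow for time $\tau$. This costs a factor $\tau^{-p/2}$, which is integrable for $p<2$. Gordon's theorem transfers the estimate to the MNI.

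\paragraph{Lower bounds.} We add a small multiple of a block-$\ell_\infty$ norm to the $\ell_q$ norm. On its own, the added part produces sparse solutions, so it is costly in every position. The difficulty is that a well-chosen position might let the two parts cancel. Lemma~\ref{L:corr} excludes this.

\section{Proofs}\label{S:proofs}

\subsection{Proof of Proposition \ref{P:pos}}

For $\Sigma\succeq0$ let $\ell(\Sigma)=(\E h(\Sigma^{1/2}G)^2)^{1/2}$, which is monotone in $\Sigma$. Define
\[
\psi(\Sigma)=\sup\Big\{\sum_j\ell(\Sigma_j)^q:\ \Sigma_j\succeq0,\ \sum_j\Sigma_j\preceq\Sigma\Big\},
\]
where the supremum is over finite families. Let $Y_j\sim N(0,\Sigma_j)$ be independent. Minkowski's inequality in $\ell_{q/2}$, followed by cotype and the symmetry of the $Y_j$, gives
\[
\Big(\sum_j\ell(\Sigma_j)^q\Big)^{2/q}\le\E\Big(\sum_jh(Y_j)^q\Big)^{2/q}\le\Gamma^2\,\E h\Big(\sum_jY_j\Big)^2 .
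\]
Hence $\ell^q\le\psi\le\Gamma^q\ell^q$. The function $\psi$ is monotone, superadditive and homogeneous of degree $q/2$. Monotonicity and homogeneity make it continuous on positive definite matrices. It tends to infinity with $\tr\Sigma$, so it attains its minimum on $\{\det\Sigma=1\}$.

Let $\Sigma$ be a minimizer, and replace $K$ by $\Sigma^{1/2}K$, so that $I$ becomes a minimizer. For a projection $P$ of rank $k$, minimality gives $\psi(I-P/2)\ge2^{-kq/2d}\psi(I)$. By superadditivity,
\[
2^{-q/2}\ell(P)^q\le\psi(I)-\psi(I-P/2)\le\frac{kq\log2}{2d}\,\Gamma^q\ell(I)^q .
\]
The Poincar\'e inequality gives $\ell(I)^2\le W^2+R(K)^2\le(1+\pi/2)W^2$. Also $(q\log2/2)^{1/q}\le1.14$. Thus $K$ is $(q,3\Gamma)$-regular.

\paragraph{Symmetries.} For a complex matrix $A$ put $\|A\|_\ell=\ell(\operatorname{Re}AA^*)$. This is a complex norm, and for real invertible $T$,
\[
\psi(TT^\top)^{1/q}=\sup\Big\{\Big(\sum_j\|TA_j\|_\ell^q\Big)^{1/q}:\ \sum_jA_jA_j^*\preceq I\Big\}.
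\]
Let $H$ be real symmetric. The constraint is preserved by $A_j\mapsto e^{iuH}A_j$ for $u\in\R$. The three-lines theorem, applied to $z\mapsto(Te^{zH}A_j)_j$, shows that $u\mapsto\log\psi(Te^{2uH}T^\top)$ is convex.

Any two distinct minimizers of $\psi$ are joined by such a curve with $H\ne0$ and $\tr H=0$. The segment between them consists of minimizers, and the trace is strictly convex along it. So the compact set of minimizers has a unique element of least trace. By uniqueness, this element commutes with every orthogonal symmetry of $K$. \qed

\subsection{Proof of Theorem \ref{T:type}}

In this subsection, unless stated otherwise, $K$ is $(q,\Lambda)$-regular, $d\ge Cn$, and constants depend on $q$ and $\Lambda$. By Proposition~\ref{P:pos}, it suffices to prove the theorem in this setting. For $\nu>1/2$ and $a,b>0$, comparison with an integral gives
\begin{equation}\label{E:sum}
\sum_{k\ge1}\min\{a,bk^{-\nu}\}^2\le\frac{2\nu}{2\nu-1}\,a^{2-1/\nu}b^{1/\nu}.
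\end{equation}

\subsubsection*{Step I: the envelope of a regular body}

Put $\delta_n=1-\Phi(n/W)/W$, which does not depend on the scale of $K$.

\begin{lemma}\label{L:env}
For every $n\ge1$, we have $\delta_n\le C(n/d)^{p-1}$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{E:grad}
\E|x_\mu(G)|^2\le C\mu^{p-2}W^pd^{1-p}\qquad\text{for all }\mu>0 .
\end{equation}
For $p=2$ this follows from $R(K)\le\Lambda W/\sqrt d$. Let $p<2$, and let $J_\tau(y)=\E\nabla x_\mu(y+\sqrt\tau G)$, so that $0\preceq J_\tau\preceq I/\mu$. Let $P$ be a projection of rank $k$. Gaussian integration by parts and $x_\mu\in K$ give
\[
\tr(PJ_\tau(y))=\tau^{-1/2}\,\E\ip{x_\mu(y+\sqrt\tau G)}{PG}\le\tau^{-1/2}\Lambda(k/d)^{1/q}W .
\]
Choose $P$ to project onto the top $k$ eigenvectors. Then the $k$-th eigenvalue of $J_\tau(y)$ is at most
\[
\min\{\mu^{-1},\ \tau^{-1/2}\Lambda Wd^{-1/q}k^{-1/p}\}.
\]
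By \eqref{E:sum}, $\|J_\tau(y)\|_{HS}^2\le C\tau^{-p/2}\mu^{p-2}W^pd^{1-p}$ for every $y$. Since $x_\mu$ is odd and Lipschitz, It\^o's isometry gives
\[
\E|x_\mu(G)|^2=\int_0^1\E\|J_\tau(\sqrt{1-\tau}\,G)\|_{HS}^2\,d\tau,
\]
and \eqref{E:grad} follows. Integrating it with \eqref{E:Phi} yields $W-\Phi(\mu)\le CW^p(\mu/d)^{p-1}$. Take $\mu=n/W$.
\end{proof}

\subsubsection*{Step II: from the envelope to the MNI}

The next lemma holds for every $K$, with absolute constants.

\begin{lemma}\label{L:gordon}
There is $r_0>0$ with the following property. Normalize $W=\sqrt n$, fix $\xi$ with $|\xi|^2=n$, and suppose that $\max\{8\delta_n,\alpha,1/n\}\le r^2\le r_0^2$. With probability at least $1-Ce^{-cr^2n}$,
\[
\min\{\|w\|:Xw=\xi\}\le1+10r^2\qquad\text{and}\qquad|\hw-w_*|\le Cr .
\]
\end{lemma}

\begin{proof}
Let $\mu=\sqrt n$ and $x=x_\mu(G)$. Since $\E\ip Gx\le\sqrt n$, we have $\E|x|^2\le2\delta_n\le r^2/4$. By the Poincar\'e inequality, $M_\mu h(G)$ has variance at most $r^2/4$. By the inequalities of Markov and Chebyshev, with probability at least $1/2$ we have both $|x|\le r$ and $M_\mu h(G)\ge(1-\delta_n)\sqrt n-r$. On this event $\omega(r)\ge(1-2r^2)\sqrt n$.

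Put $\rho=Ar$, where $A$ is a large absolute constant and $r_0\le1/A$. By Gaussian concentration, the following event $\mathcal E$ has probability at least $1-Ce^{-cr^2n}$:
\[
\omega(r)\ge(1-3r^2)\sqrt n,\quad\omega(\rho)\le(1+\rho r)\sqrt n,\quad\tfrac n2\le|g|^2\le2n,\quad|\ip g\xi|\le rn .
\]
On $\mathcal E$, every $u\ge0$ satisfies
\begin{equation}\label{E:ug}
1+u^2/2-2ur\le|ug-\xi|^2/n\le1+2u^2+2ur .
\end{equation}
Let $b=1+10r^2$, and let $w_1$ maximize $\ip G\cdot$ over $b(K\cap rB_2)$. Then $|w_1|\le2r$, and on $\mathcal E$,
\[
\ip G{w_1}\ge b(1-3r^2)\sqrt n>(1+6r^2)\sqrt n\ge\big||w_1|g-\xi\big| .
\]
The first assertion now follows from \eqref{E:Gb} with $S=bK$.

When the first assertion holds, $\|\hw\|\le b+\|w_*\|$, and $\|w_*\|=\alpha\le r^2$. Hence $v=\hw-w_*$ satisfies $Xv=\xi$ and $\|v\|\le b':=1+12r^2$. Consider the concave function
\[
D(u)=h_{b'K\cap uB_2}(G)-|ug-\xi| .
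\]
On $\mathcal E$ we have $D(|w_1|)>0$. Moreover, by \eqref{E:ug},
\[
D(\rho)/\sqrt n\le(1+12r^2)(1+Ar^2)-\sqrt{1+(A^2/2-2A)r^2}<0
\]
if $A$ is large enough. By concavity, $D(u)<0$ for all $u\ge\rho$. Applying \eqref{E:Ga} to $S=\{v\in b'K:|v|\ge\rho\}$ gives the second assertion.
\end{proof}

\subsubsection*{Step III: reduction to a section}

Let $w_*=0$. By rotational invariance we may take $\xi=|\xi|e_1$. Let $X_1$ be the first row of $X$, and let $E$ be the common kernel of the other $n-1$ rows. Write $h_E$ for the support function of $K\cap E$. The MNI minimizes $\|w\|$ over $w\in E$ subject to $\ip{X_1}w=|\xi|$. Hence, almost surely,
\begin{equation}\label{E:sec}
\|\hw\|=\frac{|\xi|}{h_E(X_1)},\qquad\hw=|\xi|\,\frac{\nabla h_E(X_1)}{h_E(X_1)},\qquad\text{and so}\qquad\cN_n=n\,\E\frac{|\nabla h_E(X_1)|^2}{h_E(X_1)^2}.
\end{equation}
Here $X_1$ is independent of $E$.

\begin{lemma}\label{L:mom}
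We have $\E\,(W/h_E(X_1))^8\le C$.
\end{lemma}

\begin{proof}
Take $m=\lfloor c_1d\rfloor$, with $c_1$ so small that $8\delta_m\le r_0^2$. Since $d\ge Cn$, we have $m\ge\max\{n,r_0^{-2}\}$. Adding rows only decreases $h_E$. So Lemma~\ref{L:gordon}, applied with $m$ rows and $r=r_0$, gives $\Pr(h_E(X_1)<W/2)\le Ce^{-cd}$.

To handle this event, let $a_1\ge\dots\ge a_d$ be the semiaxes of the John ellipsoid of $K$. Let $P$ project onto the first $k=\lfloor c_2d\rfloor$ axes, where $\Lambda c_2^{1/q}\le1/2$. By John's theorem,
\[
W\le\E h(PG)+\E h(G-PG)\le W/2+d\,a_k .
\]
Thus $K$ contains the ball of radius $W/2d$ in the range of $P$. This range meets $E$ in dimension at least $k-n+1\ge17$. Therefore $2d\,h_E(X_1)/W$ dominates a $\chi$ variable with $17$ degrees of freedom, and $\E(W/h_E(X_1))^{16}\le Cd^{16}$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsubsection*{Step IV: conclusion}

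Normalize $W=\sqrt n$, and first fix $\xi$ with $|\xi|^2=n$. Put $v=\hw-w_*$. Then $\|v\|\le\min\{\|w\|:Xw=\xi\}+2\alpha$. By \eqref{E:Theta}, \eqref{E:sec} and Lemma~\ref{L:mom},
\[
\E|v|^4\le C(1+\alpha)^4 .
\]
Let $r_1^2=\max\{8\delta_n,\alpha,1/n\}$. If $r_1>r_0$, the last bound gives $\E|v|^2\le C(r_1^2+\alpha^2)$. Otherwise, Lemma~\ref{L:gordon} gives
\[
\E|v|^2\le Cr_1^2+C\int_{r_1}^{r_0}re^{-cr^2n}\,dr+Ce^{-cn}(\E|v|^4)^{1/2}\le Cr_1^2 .
\]
For general $\xi$, divide the labels by $\sigma=|\xi|/\sqrt n$. This yields
\[
\E\big[|v|^2\mid\xi\big]\le C\big[\sigma^2(\delta_n+1/n)+\sigma\alpha+\alpha^2\big].
\]
Averaging over $\xi$ and using Lemma~\ref{L:env} proves the bound on the risk.

It remains to remove the term $1/n$ when $w_*=0$. If $d\le n^q$, then $1/n\le(n/d)^{p-1}$. If $d>n^q$, then \eqref{E:sec} and Lemma~\ref{L:mom} give
\[
\cN_n\le CnR(K)^2/W^2\le Cnd^{-2/q}\le C(n/d)^{p-1}.\qquad\qed
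\]

\subsection{Proof of Theorem \ref{T:UC}}

\subsubsection*{Step I: cotype of the dual}

Fix $q>1+1/t$. We claim that all norms that are $US(2)$ with constant $1/t$ have cotype $q$, with a constant depending only on $t$ and $q$.

Otherwise, take the $\ell_2$-sum $\cX$ of a sequence of such spaces whose cotype constants are unbounded. It is $US(2)$ with constant $1/t$, and $r:=q(\cX)\ge q$. By Fact~\ref{F:MP}, the space $\ell_r^2$ is $US(2)$ with constant $1/t$. Testing at $x=(1,1)$ and $v=(u,-u)$ with $u\to0$ forces $r-1\le1/t$. This is a contradiction.

By Proposition~\ref{P:pos}, we may therefore assume that $K$ is $(q,\Lambda)$-regular with $\Lambda=\Lambda(t,q)$. If $t>1/3$, we choose $q<4$. Otherwise we choose $q>1+1/t\ge4$ such that $2/(q-2)\ge\gamma(t)-\eps$. Constants now depend on $t$ and $q$.

\subsubsection*{Step II: the Hessian of the section}

Condition on $E$, and let $F=h_E^2/2$. The subspace $E$ is $UC(2)$ with constant $t$, so by duality
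\[
F(y+v)+F(y-v)-2F(y)\le h_E(v)^2/t .
\]
Thus $\nabla F$ is Lipschitz. At almost every point, for all $v$,
\[
0\le\ip{\nabla^2F\,v}{v}\le t^{-1}\min\{h(v)^2,\ R(K\cap E)^2|v|^2\}.
\]
Substitute $v=PG$, where $P$ projects onto the top $k$ eigenvectors of $\nabla^2F$ at that point, and average over $G$. Regularity shows that the $k$-th eigenvalue is at most
\[
\lambda_k:=t^{-1}\min\big\{R(K\cap E)^2,\ \Lambda^2W^2d^{-2/q}k^{-(1-2/q)}\big\}.
\]
Let $V=\sum_{k\le d}\lambda_k^2$. If $q<4$, direct summation gives $V\le CW^4/d$. If $q>4$, then \eqref{E:sum} with $\nu=1-2/q$ gives
\[
V\le C\,\frac{W^4}{n}\Big(\frac nd\Big)^{\frac2{q-2}}\Big(\frac{nR(K\cap E)^2}{W^2}\Big)^{\frac{q-4}{q-2}} .
\]
The last factor has bounded moments. For $n\ge2$ this follows from \eqref{E:Theta} applied to the $n-1$ rows defining $E$, and for $n=1$ it follows from $R(K)\le2W$. In both cases,
\[
(\E V^2)^{1/2}\le C\,\frac{W^4}n\Big(\frac nd\Big)^{\gamma(t)-\eps}.
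\]
Since $\nabla F$ is odd, the Poincar\'e inequality gives $\E[\,|\nabla F(X_1)|^2\mid E]\le V$. The function $|\nabla F|$ is $\sqrt V$-Lipschitz, so also $\E[\,|\nabla F(X_1)|^4\mid E]\le CV^2$. By \eqref{E:sec} and Lemma~\ref{L:mom},
\[
\cN_n=n\,\E\frac{|\nabla F(X_1)|^2}{h_E(X_1)^4}\le\frac{Cn}{W^4}(\E V^2)^{1/2}\le C\Big(\frac nd\Big)^{\gamma(t)-\eps}.
\]

\subsubsection*{Step III: adding the signal}

This step is a pathwise version of the basic inequality of \cite{KB}. Normalize $W=\sqrt n$, so that $\|w_*\|=\alpha$. Let $w_0$ be the MNI of $\xi$, and let $w_\pm$ be the MNI of $\xi\pm Xw_*$. Thus $\hw=w_+$.

Minimality gives $\|w_\pm\|\le\|w_0\pm w_*\|$ and $\|w_+\|+\|w_-\|\ge2\|w_0\|$. By $US(\theta)$ and the convexity of $u\mapsto u^\theta$,
\[
\sum_\pm\big(\|w_0\pm w_*\|^\theta-\|w_\pm\|^\theta\big)\le2s\alpha^\theta,
\]
and both summands are nonnegative. The midpoint of $w_0+w_*$ and $\hw$ also interpolates the data. Hence $UC(2)$ yields
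\[
\|w_0+w_*-\hw\|^2\le\frac2t\big(\|w_0+w_*\|^2-\|\hw\|^2\big)\le\frac{8s}t(\|w_0\|+\alpha)^{2-\theta}\alpha^\theta .
\]
The vector on the left lies in $\ker X$. By \eqref{E:Theta} and Lemma~\ref{L:mom}, $\E|w_0+w_*-\hw|^2\le Cs(\alpha^\theta+\alpha^2)$. Since $\E|w_0|^2=\cN_n$, the theorem follows. \qed

\subsection{A correlation inequality for Moreau envelopes}

\begin{lemma}\label{L:corr}
If $f_1,f_2$ are even convex Lipschitz functions on $\R^d$ and $\mu>0$, then
\[
\E M_\mu(f_1+f_2)(G)\le\E M_\mu f_1(G)+\E M_\mu f_2(G).
\]
\end{lemma}

\begin{proof}
Since $M_\mu f=\mu^{-1}M_1(\mu f)$, we may take $\mu=1$ and write $M=M_1$. By uniform approximation, assume that each $f_i$ is smooth with bounded Hessian. Put $\varphi(H)=\tr\big(H(I+H)^{-1}\big)$. For $H_1,H_2\succeq0$,
\begin{equation}\label{E:subadd}
\varphi(H_1+H_2)=\sum_i\tr\big(H_i(I+H_1+H_2)^{-1}\big)\le\varphi(H_1)+\varphi(H_2).
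\end{equation}
For smooth convex $f$, we have $\nabla^2Mf(x)=H(I+H)^{-1}$, where $H$ is the Hessian of $f$ at the minimizer defining $Mf(x)$. Consequently $u_i(\tau,x)=\E Mf_i(x+\sqrt\tau G)$ satisfies $0\preceq\nabla^2u_i\preceq aI$ for some $a<1$. Define
\[
f_{i,\tau}(z)=\max_x\big\{u_i(\tau,x)-\tfrac12|x-z|^2\big\}.
\]
The maximizer $x$ is unique and depends smoothly on $(\tau,z)$. We have $f_{i,0}=f_i$. By evenness, $f_{i,\tau}(0)=u_i(\tau,0)$. With $J=\nabla^2u_i(\tau,x)$, implicit differentiation and the heat equation give
\[
\nabla^2f_{i,\tau}(z)=J(I-J)^{-1}\succeq0,\qquad\partial_\tau f_{i,\tau}(z)=\tfrac12\tr J=\tfrac12\varphi\big(\nabla^2f_{i,\tau}(z)\big).
\]
Now let $w(\tau,\cdot)=M(f_{1,\tau}+f_{2,\tau})$. Let $H_i$ be the Hessian of $f_{i,\tau}$ at the minimizer defining $w(\tau,x)$. By \eqref{E:subadd},
\[
\partial_\tau w=\tfrac12\big(\varphi(H_1)+\varphi(H_2)\big)\ge\tfrac12\varphi(H_1+H_2)=\tfrac12\Delta w .
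\]
These derivatives are bounded, so $\tau\mapsto\E w(\tau,\sqrt{1-\tau}\,G)$ is nondecreasing on $[0,1]$. Its value at $0$ is $\E M(f_1+f_2)(G)$. Its value at $1$ is $w(1,0)=f_{1,1}(0)+f_{2,1}(0)=u_1(1,0)+u_2(1,0)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:lower}}

Partition the coordinates into $k$ blocks, and let $y^{(j)}$ be the restriction of $y$ to block $j$. For $2\le q<\infty$, set
\[
h_0(y)=\Big(\sum_{j\le k}\|y^{(j)}\|_\infty^q\Big)^{1/q},\qquad L=\log(ed/k).
\]

\begin{proposition}\label{P:lower}
There are absolute constants $c_0,c\in(0,1)$ with the following property. Let $n\le d$, and suppose that $h_K=h_1+h_2$ is a sum of seminorms such that
\[
\lambda h_0\le h_2\le(1+c_0/L)\lambda h_0\qquad\text{and}\qquad h_2\ge\kappa h_K
\]
for some $\lambda>0$ and $\kappa\ge k/n$. Then $\cN_n(TK)+1/n\ge c\kappa/L$ for every invertible $T$.
\end{proposition}

\begin{proof}
Replace $K$ by $TK$, and compose all seminorms with $T^\top$. Fix $\xi$ with $|\xi|^2=n$, which does not change $\E|\hw|^2$. Rescale so that $1$ is a median of $\|\hw\|$, and absorb $\lambda$ into $h_0$. Then $h_0$ is the support function of
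\[
K_0=T'\Big\{a:\sum_j\|a^{(j)}\|_1^p\le1\Big\}
\]
for some invertible $T'$. Put $\rho^2=100(\cN_n+1/n)$. As $\kappa/L\le1$, we may assume that $\rho$ is below a small absolute constant. Let $\Phi,\Phi_0,\Phi_1,\Phi_2$ be the expected envelopes of $h,h_0,h_1,h_2$. Set
\[
\mu=2\sqrt n,\qquad\sigma=\mu\,\E|x_\mu(G)|^2 ,
\]
where $x_\mu$ refers to $K$.

\textbf{Step I: a small risk makes $\Phi$ flat.} We show that
\begin{equation}\label{E:flat}
\Phi(\mu)\ge\sqrt n/2\qquad\text{and}\qquad\sigma\le C\rho^2\sqrt n .
\end{equation}
Since $\rho\ge1/\sqrt n$, with probability at least $0.9$ we have $|ug-\xi|\in[1-C\rho^2,1+C\rho^2]\sqrt n$ for all $u\in[0,2\rho]$.

By Markov's inequality, $\xi\in X(K\cap\rho B_2)$ with probability at least $0.49$. So \eqref{E:Ga} shows that $\omega(\rho)\ge(1-C\rho^2)\sqrt n$ with probability at least $0.1$. Similarly, for $b=1/(1+\rho^2)$ we have $\xi\notin X(bK)$ with probability at least $1/2$. So \eqref{E:Gb} shows that $\omega(2\rho)\le(1+C\rho^2)\sqrt n$ with probability at least $0.1$. The standard deviation of $\omega(r)$ is at most $r$, and $\rho\le\rho^2\sqrt n$. Therefore
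\[
(1-C\rho^2)\sqrt n\le\E\omega(\rho)\le\E\omega(2\rho)\le(1+C\rho^2)\sqrt n .
\]
In particular, $\Delta=\omega(2\rho)-\omega(\rho)$ satisfies $\E\Delta^2\le Cn\rho^4$. We get
\[
\Phi(\mu)\ge\E\omega(\rho)-\mu\rho^2/2\ge(1-C\rho^2)\sqrt n .
\]
By concavity and monotonicity, $\omega(u)\le\omega(2\rho)+u\Delta/\rho$ for all $u\ge0$. Hence
\[
\Phi(\mu/2)=\E\max_{u\ge0}\{\omega(u)-\mu u^2/4\}\le\E\omega(2\rho)+\frac{\E\Delta^2}{\mu\rho^2}\le(1+C\rho^2)\sqrt n .
\]
Convexity of $\Phi$ gives $\sigma=-2\mu\Phi'(\mu)\le4(\Phi(\mu/2)-\Phi(\mu))$. This proves \eqref{E:flat}.

\textbf{Step II: the two summands do not cancel.} Let $z=G-\mu x_\mu(G)$. Then
\[
\Phi(\mu)=\E h_1(z)+\E h_2(z)+\sigma/2,\qquad\Phi_i(\mu)\le\E h_i(z)+\sigma/2\quad(i=1,2).
\]
By Lemma~\ref{L:corr} and \eqref{E:flat}, for small $\rho$,
\begin{equation}\label{E:weight}
\Phi_2(\mu)\ge\Phi(\mu)-\Phi_1(\mu)\ge\E h_2(z)\ge\kappa\big(\Phi(\mu)-\sigma/2\big)\ge\kappa\sqrt n/4 .
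\end{equation}
Next, $\Phi_1(\mu)+\Phi_2(\mu)\le\Phi(\mu)+\sigma/2$. On the other hand, convexity of $\Phi$ and Lemma~\ref{L:corr} at $2\mu$ give
\[
\Phi(\mu)-\sigma/2\le\Phi(2\mu)\le\Phi_1(\mu)+\Phi_2(2\mu).
\]
Combining the two inequalities, we obtain
\begin{equation}\label{E:nocancel}
\Phi_2(\mu)-\Phi_2(2\mu)\le\sigma .
\end{equation}

\textbf{Step III: the block norm is never flat.} The hypothesis on $h_2$ implies $\Phi_0\le\Phi_2\le(1+c_0/L)\Phi_0$. So \eqref{E:weight} gives $\Phi_0(\mu)\ge\kappa\sqrt n/8$.

Let $x=T'a$ be the projection of $G/2\mu$ onto $K_0$, and let $S$ be the support of $a$. Put $D=2\mu\,\E\ip Gx$. By \eqref{E:Phi},
\begin{equation}\label{E:D}
D\ge2\mu\Phi_0(2\mu)\ge\mu\Phi_0(\mu)\ge\kappa n/4\ge k/4 .
\end{equation}
Consider the vectors $u$ supported on $S$ such that $\sum_i\operatorname{sign}(a_i)u_i=0$ over each block. They form a subspace of dimension at least $|S|-k$. For small $u$ in this subspace, $x\pm T'u\in K_0$. It follows that $G/2\mu-x$ is orthogonal to $T'u$, and that $G/2\mu+T'u$ projects to $x+T'u$. The Jacobian of the projection is positive semidefinite, so its trace is at least $|S|-k$ almost surely. Gaussian integration by parts gives $D\ge\E|S|-k$.

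Let $P_S$ be the orthogonal projection onto $T'\R^S$. For each fixed set of size $j$ we have $\E\exp(|P_SG|^2/4)=2^{j/2}$, and there are at most $(ed/j)^j$ such sets. Moreover, $j\log(ed/j)\le(j+k)L$. A union bound over supports therefore gives, for the random set $S$,
\[
\E|P_SG|^2\le C(\E|S|+k)L\le CDL .
\]
Since $\ip Gx\le|x|\,|P_SG|$, the Cauchy--Schwarz inequality yields $D^2\le4\mu^2\,\E|x|^2\cdot CDL$. By convexity of $\Phi_0$, \eqref{E:Phi} and \eqref{E:D},
\[
\Phi_0(\mu)-\Phi_0(2\mu)\ge\frac\mu2\,\E|x|^2\ge\frac{cD}{\mu L}\ge\frac{c_1\Phi_0(\mu)}{L},
\]
where $c_1\in(0,1)$ is absolute and does not depend on the choice of $c_0\in(0,1)$. Take $c_0=c_1/2$. Then
\[
\Phi_2(\mu)-\Phi_2(2\mu)\ge\Phi_0(\mu)-(1+c_0/L)\Phi_0(2\mu)\ge\frac{c_1\Phi_0(\mu)}{2L}\ge\frac{c\kappa\sqrt n}L .
\]
Together with \eqref{E:flat} and \eqref{E:nocancel}, this gives $\rho^2\ge c\kappa/L$.
\end{proof}

In both constructions below, we choose an integer $m\le d$ and use $k=\lceil d/m\rceil\le2d/m$ blocks of size at most $m$. Then
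\[
m^{-1/q}\|y\|_q\le h_0(y)\le\|y\|_q,\qquad L\le\log(em).
\]
The condition $Cn\le d\le n^\beta$ makes both $n$ and $d/n$ as large as we wish.

\paragraph{Proof of (i).} Let
\[
h_K=\|\cdot\|_q+\eps h_0,\qquad m=\lceil(4d/\eps n)^p\rceil .
\]
By duality, $\|w\|\le\|w\|_p\le(1+\eps)\|w\|$. Take $h_2=\eps h_0$ and $\kappa=\eps m^{-1/q}/2$. Then $h_2\ge\kappa h_K$ and $\kappa n\ge2d/m$.

Since $\beta<q$, the ratio $d/m\ge cn^{p-\beta(p-1)}$ is at least a positive power of $n$. Thus $m\le d$, and $\kappa n/L$ is large. Proposition~\ref{P:lower} applies, and the term $1/n$ is absorbed. Finally, $\kappa/L\ge c(n/d)^{p-1}/\log(d/n)$. \qed

\paragraph{Proof of (ii).} Choose $q\in(4,1+1/t)$ close to $1+1/t$, and then $a>q/(q-2)$ close to $q/(q-2)$, so that
\[
2a/q<\gamma(t)+\eps\qquad\text{and}\qquad\beta<a/(a-1).
\]
Choose $\eta\in(0,1)$ with $(1+\eta)(q-1+2\eta)\le1/t$. For a large absolute constant $C_1$, put
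\[
m=\lceil(d/n)^a\rceil,\qquad Q=\max\{q,\,C_1\log^2(em)\},\qquad\lambda=\eta\,m^{-1/q}/Q,
\]
and define
\[
N(y)=\Big(\sum_j\|y^{(j)}\|_Q^q\Big)^{1/q},\qquad h_K=\|\cdot\|_q+\lambda N .
\]
Then $h_0\le N\le\|\cdot\|_q$, and $N\le m^{1/Q}h_0\le(1+c_0/L)h_0$.

We first check the convexity constant. Let $N_j(y)=\|y^{(j)}\|_Q$, and let primes denote derivatives in a direction $v$. We have $(N_j^2/2)''\le(Q-1)N_j(v)^2$ and $|N_j'|\le N_j(v)$. Hence
\[
(N_j^q/q)''=N_j^{q-2}\big[(N_j^2/2)''+(q-2)(N_j')^2\big]\le2Q\,N_j^{q-2}N_j(v)^2 .
\]
Sum over $j$, apply H\"older's inequality, and use the same identity for $N$. This gives $(N^2/2)''\le2QN(v)^2$, so $N$ is $US(2)$ with constant $2Q$. For $y\ne0$, the Cauchy--Schwarz inequality gives
\[
h_K(y\pm v)^2\le h_K(y)\left[\frac{\|y\pm v\|_q^2}{\|y\|_q}+\lambda\,\frac{N(y\pm v)^2}{N(y)}\right].
\]
Average over the sign, and use $N(y)\ge m^{-1/q}\|y\|_q$ and $h_K(y)\le(1+\eta)\|y\|_q$. We obtain
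\[
\tfrac12\textstyle\sum_\pm h_K(y\pm v)^2\le h_K(y)^2+(1+\eta)\big(q-1+2Q\lambda m^{1/q}\big)\|v\|_q^2\le h_K(y)^2+h_K(v)^2/t .
\]
Thus the norm with unit ball $K$ is $UC(2)$ with constant $t$.

Now take $h_2=\lambda N$ and $\kappa=\eta m^{-2/q}/2Q$, so that $h_2\ge\kappa h_K$. Since $a(1-2/q)>1$ and $d/n$ is large, we have $\kappa n\ge2d/m$. As in (i), the ratio $d/m\ge cn^{a-\beta(a-1)}$ is at least a positive power of $n$. So $m\le d$, and $\kappa n/L$ is large. Proposition~\ref{P:lower} gives
\[
\inf_T\cN_n(TK)\ge\frac{c\kappa}L\ge\frac{c\,(n/d)^{2a/q}}{\log^3(d/n)}\ge c\,(n/d)^{\gamma(t)+\eps}.\qquad\qed
\]

\subsection{Proof of the corollaries}

\paragraph{Proof of Corollary \ref{C:index}.} By Theorem~\ref{T:type}, every $\gamma\in(0,p(\cX)-1)$ is admissible. For the converse, there are three cases.

If $p(\cX)=2$, use $\cN_n\ge n/d$. If $p=p(\cX)\in(1,2)$, take the norms of Theorem~\ref{T:lower}(i) with $\eps=1/2$ and $d=n^2$. By Fact~\ref{F:MP}, they are $2$-isomorphic to subspaces of $\cX$, so no $\gamma>p-1$ is admissible.

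If $p(\cX)=1$, then $\cX$ has a subspace that is $(1+c_0/\log(ed))$-isomorphic to $\ell_1^d$. Apply Proposition~\ref{P:lower} with $k=1$, $h_1=0$ and $\kappa=1$. For $d=n^2$ and large $n$, it gives $\cN_n\ge c/\log n$ in every position. \qed

\paragraph{Proof of Corollary \ref{C:design}.} Write $Z=AV$, where $A=(ZZ^\top)^{1/2}$ and $V$ has orthonormal rows. Then $U^\top\hw$ is the MNI for $K$ under the constraint $VUw=A^{-1}\xi$. The matrix $VU$ is a uniformly random orthonormal frame, so its law is invariant under left rotations. By homogeneity,
\[
\E_{U,\xi}|\hw|^2=c_{K,n}\,\E|A^{-1}\xi|^2=c_{K,n}\tr\big((ZZ^\top)^{-1}\big),
\]
where $c_{K,n}$ does not depend on $Z$. Averaging over a Gaussian matrix $Z$ gives $\cN_n(K)=c_{K,n}\,n/(d-n-1)$. \qed

\begin{thebibliography}{99}\small
\bibitem{ALSS} R. Adamczak, G. Lecu\'e, Z. Shang and M. Strzelecka. Benign overfitting property of the minimum $\ell_q$-norm interpolant estimator in regression problem via feature space decomposition. arXiv:2610.24350, 2026.
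\bibitem{BCL} K. Ball, E. Carlen and E. Lieb. Sharp uniform convexity and smoothness inequalities for trace norms. \emph{Invent. Math.} 115, 1994.
\bibitem{BLLT} P. Bartlett, P. Long, G. Lugosi and A. Tsigler. Benign overfitting in linear regression. \emph{Proc. Natl. Acad. Sci.} 117, 2020.
\bibitem{BS} D. Barzilai and O. Shamir. Benign overfitting for general norms and distributions. arXiv:2609.33675, 2026.
\bibitem{CL} N. Chatterji and P. Long. Foolish crowds support benign overfitting. \emph{J. Mach. Learn. Res.} 23, 2022.
\bibitem{DRSY} K. Donhauser, N. Ruggeri, S. Stojanovic and F. Yang. Fast rates for noisy interpolation require rethinking the effect of inductive bias. \emph{ICML}, 2022.
\bibitem{Gor} Y. Gordon. On Milman's inequality and random subspaces which escape through a mesh in $\R^n$. \emph{Lecture Notes in Math.} 1317, 1988.
\bibitem{Hu} Y. Hu. It\^o--Wiener chaos expansion with exact residual and correlation, variance inequalities. \emph{J. Theoret. Probab.} 10, 1997.
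\bibitem{KM} B. Klartag and E. Milman. On volume distribution in $2$-convex bodies. \emph{Israel J. Math.} 164, 2008.
\bibitem{KZSS} F. Koehler, L. Zhou, D. Sutherland and N. Srebro. Uniform convergence of interpolators: Gaussian width, norm bounds and benign overfitting. \emph{NeurIPS}, 2021.
\bibitem{KB} G. Kur and P. Bizeul. Minimum norm interpolation via the local theory of Banach spaces: the role of $2$-uniform convexity. arXiv:2603.28956, 2026.
\bibitem{KP} G. Kur and R. Pathak. Minimum norm interpolation via the local theory of Banach spaces: the role of Gaussianity. arXiv:2607.07694, 2026.
\bibitem{Lew} D. R. Lewis. Ellipsoids defined by Banach ideal norms. \emph{Mathematika} 26, 1979.
\bibitem{LT} J. Lindenstrauss and L. Tzafriri. \emph{Classical Banach Spaces II}. Springer, 1979.
\bibitem{MP} B. Maurey and G. Pisier. S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach. \emph{Studia Math.} 58, 1976.
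\bibitem{MW} M. Meyer and M. Woodroofe. On the degrees of freedom in shape-restricted regression. \emph{Ann. Statist.} 28, 2000.
\bibitem{Pis} G. Pisier. Holomorphic semi-groups and the geometry of Banach spaces. \emph{Ann. of Math.} 115, 1982.
\bibitem{Roy} T. Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.} 48, 2014.
\bibitem{RV} M. Rudelson and R. Vershynin. Smallest singular value of a random rectangular matrix. \emph{Comm. Pure Appl. Math.} 62, 2009.
\bibitem{TOH} C. Thrampoulidis, S. Oymak and B. Hassibi. Regularized linear regression: a precise analysis of the estimation error. \emph{COLT}, 2015.
\bibitem{WDY} G. Wang, K. Donhauser and F. Yang. Tight bounds for minimum $\ell_1$-norm interpolation of noisy data. \emph{AISTATS}, 2022.
\end{thebibliography}

\end{document}
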